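\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Circuit systems have few real zeroes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertrand, Bihan, and Sottile proved that $2n+1$ is the sharp bound for the
number of real solutions to a polynomial system supported on a primitive
circuit in $\Z^n$. We give a short proof. The bound follows by taking an odd
root of one univariate equation and applying Rolle's theorem, and it is
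attained by the system $x_i+3i=(x_1\dotsb x_n)^{-2}$, $i=1,\dotsc,n$.
The same method gives their sharp bounds for near circuits.
\end{abstract}
\maketitle

\section*{Introduction}

The number of complex solutions to a generic sparse polynomial system is a
volume~\cite{Ko75}, which grows with the exponents. By contrast,
Khovanskii~\cite{Kh91} bounded the number of non-degenerate real solutions in
terms of the numbers of variables and of monomials. Sharp bounds of this kind
are rare. Bertrand, Bihan, and Sottile~\cite{BBS} found one for
{\it circuits}, the sets of $n+2$ points of $\Z^n$ that lie in no affine
hyperplane. Call a subset of $\Z^n$ {\it primitive} if the differences of its
points generate $\Z^n$.

\begin{mainthm}[Bertrand, Bihan, Sottile]
A system of $n$ real polynomials supported on a primitive circuit in $\Z^n$
has at most $2n+1$ non-degenerate solutions in $(\R^*)^n$. For every $n$, some
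such system has exactly $2n+1$.
\end{mainthm}

Their full result~\cite[Theorems 5.6 and 5.7]{BBS} also treats degenerate
circuits, and near circuits, for which the sharp bound is $k(2\nu-1)+2$ or
$2k\nu+1$ in the notation of Section~\ref{S:elim}. We prove all of these
statements. We also recover their upper bounds for an individual near circuit,
but we do not revisit their constructions on a prescribed support.

The proof in~\cite{BBS} matches the real solutions with the real roots of an
eliminant. It then follows those roots through a one-parameter deformation,
whose limits are analyzed by a version of Viro's method for multiple roots.
The simplest proof of the bound $2n+1$ that we know is
Bihan's~\cite[Theorem 2.2]{Bi07}, which is part of a result for circuits of any
index. He keeps the eliminant and applies Rolle's theorem to get $2n+2$. He
then excludes equality by examining the multiplicities of all zeroes, poles,
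and critical points, and he proves sharpness with dessins d'enfants. Near
circuits are not treated there. The general method of Bates, Bihan, and
Sottile~\cite{BaBS} passes to absolute values, and for a circuit its count
stops at $2n+2$. For a survey see~\cite[\S4.3]{So}, and for later work on
positive solutions see~\cite{BD,Bi26}.

Our argument for circuits is as follows. Linear algebra shows that each real
solution is determined by the value $u$ of one monomial, and that
$\prod_{i=0}^n g_i(u)^{a_i}=1$, where the $g_i$ have degree one and the $a_i$
are coprime integers. Some $a_j$ is odd, so we may take the real $a_j$th root:
\[
   g_j(u)\prod_{i\neq j} g_i(u)^{a_i/a_j}\ =\ 1\,. \leqno{(*)}
\]
The left side is smooth at the root of $g_j$, so it has at most $n$ singular
points. Away from them its derivative vanishes at most $n$ times. By Rolle's
theorem these $2n$ points separate the solutions, and the bound follows.

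Several ingredients come from earlier work. The reduction to one variable is
the easy direction of Gale duality~\cite{BS07}; see also~\cite{Ro}. The use of
Rolle's theorem follows~\cite{LRW03,Bi07}, and the polynomial $H$ below is a
variant of that in~\cite[Proposition 4.3]{BBS}. Relations with coefficients $1$
and $2$, and the splitting of double roots, are used for sharpness
in~\cite{BBS}. Phillipson and Rojas~\cite{PR} use such a relation in their
explicit systems with $n+1$ positive solutions.

What we add is the odd root in $(*)$ and a choice of extremal supports. The odd
root gives the sharp bound directly, with no case of equality to exclude, and
it works unchanged for near circuits. We never need to lift a root of the
eliminant to a solution in proving the bound. Our supports reduce sharpness to
cutting the graph of one factored polynomial by a horizontal line, so that
neither Viro's method nor dessins d'enfants are needed.

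Section~\ref{S:basics} fixes conventions, and Section~\ref{S:family} gives the
system with $2n+1$ real solutions. We pass to one variable in
Section~\ref{S:elim} and prove the upper bounds in Section~\ref{S:upper}.
Section~\ref{S:sharp} shows that they are sharp for near circuits and for
degenerate circuits.

\section{Basics on sparse systems}\label{S:basics}

Let $\calA\subset\Z^n$ be a finite set that affinely spans $\R^n$. A
{\it system supported on $\calA$} consists of $n$ equations, each setting a
real linear combination of the monomials $x^w$, $w\in\calA$, equal to zero. A
{\it real solution} is a solution in $(\R^*)^n$, and it is
{\it non-degenerate} if the Jacobian determinant does not vanish there.
Translating $\calA$ multiplies the equations by a monomial and affects neither
notion. The {\it index} of $\calA$ is the index in $\Z^n$ of the subgroup
generated by the differences of its points.

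\begin{lemma}\label{L:inj}
If $w_0,\dotsc,w_n$ generate a subgroup of odd index $q$ in $\Z^n$, then a
point $x\in(\R^*)^n$ is determined by the numbers $x^{w_0},\dotsc,x^{w_n}$.
\end{lemma}

\begin{proof}
For each standard basis vector $e_i$, the vector $qe_i$ is an integer
combination of $w_0,\dotsc,w_n$. So these numbers determine $x_i^q$, and hence
$x_i$.
\end{proof}

By the implicit function theorem, any finite set of non-degenerate real
solutions persists under a small real perturbation of the coefficients.

\begin{rem}
The results of~\cite{BBS} are stated for {\it generic} systems, those with
exactly $n!\operatorname{vol}(\operatorname{conv}\calA)$ solutions in
$(\C^*)^n$, all non-degenerate. Our upper bounds apply to these in particular.
Kouchnirenko's theorem~\cite{Ko75} says that all systems outside a proper
algebraic subset of the space of coefficients are generic. By perturbation, a
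bound that is attained is therefore attained by a generic system.
\end{rem}

\section{A family of systems attaining the bound}\label{S:family}

The set $\{0,e_1,\dotsc,e_n,-2(e_1+\dotsb+e_n)\}$ is a primitive circuit, and
it supports the following system.

\begin{thm}\label{T:family}
The system
\[
   x_i+3i\ =\ (x_1\dotsb x_n)^{-2}\,,\qquad i=1,\dotsc,n\,,
\]
has exactly $2n+1$ real solutions, and they are non-degenerate.
\end{thm}

\begin{proof}
Write $u$ for the right side. The solutions are the points with $x_i=u-3i$,
where
\[
   P(u)\ :=\ u\prod_{i=1}^n(u-3i)^2\ =\ 1\,.
\]
For $j=0,\dotsc,n$ we have $P(3j)=0$, while $P(3j+\frac32)>1$ because every
factor exceeds $1$. Thus $P-1$ alternates in sign at $2n+2$ points. It has
degree $2n+1$, so its roots are real and simple. The Jacobian matrix at the
corresponding solution is $(\delta_{ij}+2u/x_j)$, whose determinant is
$1+2u\sum_j 1/x_j=uP'(u)/P(u)\neq0$.
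\end{proof}

\section{Elimination}\label{S:elim}

\subsection{Arithmetic of near circuits}
For $k\geq1$, a {\it near circuit} is a set
\begin{equation}\label{E:C}
   \calC\ =\ \{0,\,w_0,2w_0,\dotsc,kw_0,\ w_1,\dotsc,w_n\}\ \subset\ \Z^n
\end{equation}
of $n+k+1$ distinct points that spans $\R^n$. Up to translation, circuits are
the case $k=1$. Up to sign, there is a unique relation
\begin{equation}\label{E:rel}
   a_0w_0+a_1w_1+\dotsb+a_nw_n\ =\ 0
\end{equation}
whose coefficients are integers with greatest common divisor $1$. Number
$w_1,\dotsc,w_n$ so that $a_1,\dotsc,a_\nu$ are non-zero and $a_i=0$ for
$i>\nu$. We allow $a_0=0$. (The definition in~\cite{BBS} also requires
$w_i\notin\R w_0$ for $i>0$. This means $\nu\geq2$, and we do not need it.)
Let $\ell$ be the greatest common divisor of the coordinates of $w_0$.

\begin{lemma}\label{L:odd}
Some $a_j$ is odd. If $\ell$ is odd, then some $a_j$ with $j\geq1$ is odd.
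\end{lemma}

\begin{proof}
If $a_1,\dotsc,a_n$ are all even, then $a_0$ is odd by coprimality.
Then~\eqref{E:rel} gives $w_0\in2\Z^n$, so $\ell$ is even.
\end{proof}

\subsection{Reduction to one variable}

\begin{prop}\label{P:elim}
Suppose that $\calC$ has odd index and supports a system with $r$
non-degenerate real solutions. Put $g_0(u):=u$. Then there are real polynomials
$g_1,\dotsc,g_\nu$ of degree $k$ such that $g_0g_1\dotsb g_\nu$ has no repeated
complex root and
\begin{equation}\label{E:R}
   R(u)\ :=\ \prod_{i=0}^\nu g_i(u)^{a_i}\ =\ 1
\end{equation}
holds at $r$ distinct real points where no $g_i$ vanishes.
\end{prop}

\begin{proof}
Set $u=x^{w_0}$. Perturb the system so that the matrix of coefficients of
$x^{w_1},\dotsc,x^{w_n}$ is invertible, and solve for these monomials:
\[
   x^{w_i}\ =\ g_i(u)\,,\qquad i=1,\dotsc,n\,.
\]
After a further perturbation, $g_1,\dotsc,g_n$ have degree exactly $k$ and
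$g_0\dotsb g_n$ has no repeated root. The $r$ solutions persist. At each of
them $g_i(u)=x^{w_i}\neq0$ for $i=0,\dotsc,n$. So $R(u)=1$ by~\eqref{E:rel},
and $u$ determines $x$ by Lemma~\ref{L:inj}.
\end{proof}

\section{Upper bounds}\label{S:upper}

\subsection{Taking an odd root}

\begin{prop}\label{P:root}
Let $g_0,\dotsc,g_\nu$ be non-constant real polynomials whose product has
degree $d$ and no repeated complex root. Let $a_0,\dotsc,a_\nu$ be integers
with $a_j$ odd. Then~\eqref{E:R} has at most $2d-\deg g_j$ real solutions where
no $g_i$ vanishes.
\end{prop}

\begin{proof}
Put $G:=\prod_{i\neq j}g_i$. Since $a_j$ is odd, the real $a_j$th root is a
smooth function on $\R^*$. Hence $Q:=\prod_{i\neq j}g_i^{a_i/a_j}$ is smooth
and non-zero wherever $G\neq0$, and every solution satisfies $g_jQ=1$. Where
$G\neq0$, we have
\[
   (g_jQ)'\ =\ \frac{Q}{G}\,H\,,\qquad\text{with}\qquad
   H\ :=\ g_j'\,G+g_j\sum_{i\neq j}\frac{a_i}{a_j}\,g_i'\,\frac{G}{g_i}\,.
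\]
The polynomial $H$ has degree at most $d-1$. It is not zero, since
$H=g_j'G\neq0$ at a complex root of $g_j$. Between any two solutions there is a
root of $G$ or else, by Rolle's theorem, a root of $H$. So the number of
solutions is at most
\[
   1+\deg G+\deg H\ \leq\ 1+(d-\deg g_j)+(d-1)\,.\qedhere
\]
\end{proof}

\begin{thm}\label{T:upper}
A system supported on a near circuit of odd index has at most $k(2\nu-1)+2$
non-degenerate real solutions if $\ell$ is odd, and at most $2k\nu+1$ if $\ell$
is even.
\end{thm}

\begin{proof}
Apply Propositions~\ref{P:elim} and~\ref{P:root}, with $d=k\nu+1$. By
Lemma~\ref{L:odd} there is an odd $a_j$. We always have $\deg g_j\geq1$, and if
$\ell$ is odd we may choose $j$ with $\deg g_j=k$.
\end{proof}

For $k=1$ both bounds equal $2\nu+1\leq2n+1$. With Theorem~\ref{T:family}, this
proves the theorem of the Introduction.

\subsection{Bounds for a given near circuit}
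The following refinement is not used elsewhere in the paper. It comes from
running Bihan's count~\cite{Bi07} on the projective line. Form the list
consisting of $a_0$, the number $a_\infty:=-a_0-k(a_1+\dotsb+a_\nu)$, and $k$
copies of each of $a_1,\dotsc,a_\nu$. Let $M$ be the number of its non-zero
entries. Let $o_+$ and $o_-$ be the numbers of its odd positive and odd
negative entries.

\begin{thm}\label{T:given}
A system supported on a near circuit of odd index has at most
$2M-2-\max\{o_+,o_-\}$ non-degenerate real solutions.
\end{thm}

\begin{proof}
Take $r$ and $R$ as in Proposition~\ref{P:elim}. The non-zero entries of the
list are the orders of $R$ at its zeroes and poles in $\C\mathbb{P}^1$. Thus
$M\geq2$, and the form $dR/R$ has exactly $M$ poles, all simple, and therefore
$M-2$ zeroes. If $r\geq1$, then the $r$ solutions of~\eqref{E:R} cut the circle
$\R\mathbb{P}^1$ into $r$ open arcs. Each arc contains a pole or a local
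extremum of $R$. A local extremum is a zero of $R$ of even order or a zero of
$dR/R$. Hence $r\leq(M-o_+)+(M-2)$. The same argument for $1/R$ replaces $o_+$
by $o_-$.
\end{proof}

\begin{rem}
For a primitive near circuit, the notation of~\cite{BBS} is $a_0=N$,
$a_\infty=-\delta$, $a_i=\ell\lambda_i$ for $1\leq i\leq p$, and
$a_i=-\ell\lambda_i$ for $p<i\leq\nu$. If $\ell$ is odd, then $2M-2-o_-$ and
$2M-2-o_+$ are the first two bounds of~\cite[Theorem 4.6]{BBS}. If $\ell$ is
even, then the least of the three bounds given there is $2k\nu+1$.
\end{rem}

\section{Constructions and sharpness}\label{S:sharp}

\begin{thm}\label{T:sharp}
For all $k,\ell\geq1$ and $1\leq\nu\leq n$, the bound of Theorem~\ref{T:upper}
is attained by a system supported on a primitive near circuit in $\Z^n$ with
these values of $k$, $\ell$, and $\nu$.
\end{thm}

\begin{proof}
Let $c=2$ if $\ell$ is odd and $c=1$ if $\ell$ is even. In~\eqref{E:C}, take
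\[
   w_0=\ell e_1\,,\qquad w_1=-c(e_1+\dotsb+e_\nu)\,,\qquad
   w_i=e_i\quad(2\leq i\leq n)\,.
\]
This near circuit is primitive because $c$ and $\ell$ are coprime. Its relation
is
\begin{equation}\label{E:sharprel}
   cw_0+\ell w_1+c\ell(w_2+\dotsb+w_\nu)\ =\ 0\,.
\end{equation}
Choose real polynomials $g_1,\dotsc,g_\nu$ of degree $k$ whose $k\nu$ roots are
positive and distinct, such that $g_1$ has the $k$ largest roots and
$g_1(0)>0$. Put $g_i=1$ for $i>\nu$. For $\varepsilon>0$, consider the system
\[
   \varepsilon x^{w_1}=g_1(x_1^\ell)\,,\qquad
   x_i=g_i(x_1^\ell)\quad(2\leq i\leq n)\,.
\]
The last $n-1$ equations define a graph over the $x_1$-axis. On this graph the
first equation, multiplied by $x^{-w_1}$, reads $P(x_1)=\varepsilon$, where
\[
   P(y)\ :=\ g_1(y^\ell)\,\bigl(y\,g_2(y^\ell)\dotsb g_\nu(y^\ell)\bigr)^c\,.
\]
So each simple real root of $P-\varepsilon$ gives a non-degenerate real
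solution, whose coordinates are non-zero because $\varepsilon\neq0$. As $P$ has
finitely many critical values, all roots of $P-\varepsilon$ are simple for
small $\varepsilon>0$.

If $\ell$ is even, then $P$ has $2k\nu+1$ simple real roots. If $\ell$ is odd,
then $P$ has $k$ simple real roots and $k(\nu-1)+1$ double real roots. The
double roots are strict local minima, since $g_1(y^\ell)>0$ there. For small
$\varepsilon>0$, the polynomial $P-\varepsilon$ has one real root near each
simple real root of $P$ and two near each of these minima. This gives $2k\nu+1$
and $k(2\nu-1)+2$ solutions, respectively.
\end{proof}

A circuit has a unique minimal affinely dependent subset $\calD$, consisting of
the points that occur in its affine relation. The circuit is
{\it non-degenerate} if it equals $\calD$.

\begin{thm}
A system supported on a circuit of odd index with $|\calD|=m+2$ has at most
$2m+1$ non-degenerate real solutions. For all $1\leq m\leq n$, this bound is
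attained on a primitive circuit in $\Z^n$. In particular, a circuit of odd index
that supports a system with $2n+1$ such solutions is non-degenerate.
\end{thm}

\begin{proof}
Translate and label the circuit so that $0,w_0\in\calD$. Then $\nu=m$, and
Theorem~\ref{T:upper} with $k=1$ gives the bound. For sharpness, take
$k=\ell=1$ and $\nu=m$ in Theorem~\ref{T:sharp}. The coefficients
in~\eqref{E:sharprel} are positive, so their sum is non-zero and
$\calD=\{0,w_0,\dotsc,w_m\}$.
\end{proof}

\end{document}
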